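\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Discussion}[Theorem]{Discussion}
\newtheorem{Remark}[Theorem]{Remark}

\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\q{\mathfrak q}
\def\r{\mathfrak r}
\def\O{\mathcal O}
\def\C{\mathbb C}
\def\edim{\operatorname{edim}}
\def\cot{\operatorname{cot}}
\def\lto{\longrightarrow}

\begin{document}

\title{Reflexive differentials and regularity in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a normal variety over a field of characteristic zero. If $X$ is locally a complete intersection, a theorem of Lipman says that $\Omega_X$ is reflexive exactly when $X$ is regular in codimension two. We decide whether reflexivity forces this regularity without the complete intersection hypothesis. It does for all normal surfaces, and for varieties of any dimension with rational singularities. Both statements come from a lower bound for the length of the cotorsion of $\Omega_X$ at a point of codimension two. On a surface the bound is at least the multiplicity minus one, and this is sharp. In general the answer is negative: curves of genus ten give a normal Gorenstein variety, singular in codimension two, whose module of differentials is maximal Cohen--Macaulay. We also show that a normal variety is smooth wherever all its reflexive forms of top degree are K\"ahler forms, which removes the Cohen--Macaulay hypothesis from a theorem of Kunz and Waldi.
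\end{abstract}

\maketitle

\section{Introduction}

The {\it cotorsion} of a finite module $M$ over a Noetherian domain is the cokernel $\cot M$ of the natural map $M\to M^{**}$. The kernel of this map is the torsion of $M$, and $M$ is reflexive when both vanish. Let $X$ be a normal variety over a field $k$ of characteristic zero, and let $\Omega_X$ be its sheaf of K\"ahler differentials. The sections of $\Omega_X^{**}$ are the $1$-forms on the smooth locus. So $\cot\Omega_X$ measures how many of these forms cannot be written as $\sum f_i\,dg_i$ with regular functions $f_i,g_i$.

\medskip

For local complete intersections the picture is complete, because the Jacobian matrix is then a free resolution of $\Omega_X$. Lipman \cite{L65} proved that in this case $\Omega_X$ is torsion-free if and only if $X$ is regular in codimension one, and reflexive if and only if $X$ is regular in codimension two. Whether the first statement holds for arbitrary curves is the problem of Berger \cite{Be}. This article is about the second statement.

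\smallskip
\centerline{\it If $X$ is normal and $\Omega_X$ is reflexive, must $X$ be regular in codimension two?}
\smallskip

\noindent
For a surface, this asks whether a normal singularity can have a maximal Cohen--Macaulay module of differentials, which is the two-dimensional form of Berger's problem. Once $X$ is not a complete intersection there is no finite free resolution to work with. Nor is it enough to understand surfaces. The transversal surface singularity may vary along the singular locus, and this variation can cancel cotorsion.

\medskip

The earlier results known to us concern special classes of singularities. Following work of Fogarty \cite{F}, Jamet \cite{J} treated quotients of smooth varieties by reductive groups. He showed that if all regular $p$-forms on such a quotient are K\"ahler forms, then the singular locus has codimension greater than $p+1$. Greb and Rollenske \cite{GR} studied torsion and cotorsion for cones and other mild singularities, and Graf \cite{G} described them for hypersurfaces. For cones over curves, Wahl \cite{W87,W97} related these modules to Gaussian maps and to the square of the ideal of the curve. Singular rings with a maximal Cohen--Macaulay module of differentials are known to exist, see Herzog \cite{H}, but the standard examples, such as the generic Pfaffian rings, are regular in codimension two. We know of no earlier answer to the question, even for surfaces.

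\medskip

We show that the answer is yes for surfaces and for rational singularities, and no in general.

\medskip

Section 2 prepares the main estimate. We view a two-dimensional normal local ring as a free module over the power series ring on a minimal reduction of its maximal ideal. We then compute the determinant of $\Omega^{**}$ over that ring.

In Section 3 we evaluate this determinant along the order valuation. Let $S$ be the local ring of $X$ at a point of codimension two, and put $s=\dim X-2$. Theorem~\ref{bound} states that
\[
\lambda(\cot\Omega_{S/k})\ \ge\ 2e(S)-\edim S-s\,\bar g(S).
\]
Here $\lambda$ denotes length, $e$ multiplicity, $\edim$ embedding dimension, and $\bar g=\bar e_1-e+1$ is the normal sectional genus. The last term vanishes on surfaces and at rational singularities. In these cases the cotorsion has length at least $e(S)-1$ (Corollary~\ref{positive}). This contains Jamet's theorem for $1$-forms. Comparing differents after blowing up a reduction is an idea from the proofs of the Brian\c con--Skoda theorem in \cite{LS,LT}.

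Section 4 deals with forms of top degree, where no exceptions occur. Kunz and Waldi \cite[\S5]{KW} proved that a Cohen--Macaulay variety is smooth at every point where the canonical map $\Omega_X^{\dim X}\to\omega_X$ is surjective. Theorem~\ref{top} gives the same conclusion for all normal complex varieties.

In Section 5 we show that the term $s\,\bar g(S)$ cannot be dropped. The cones over the canonical curves of genus ten form a normal Gorenstein variety of dimension $29$ that is singular in codimension two. Near the vertex of a general cone, its module of differentials is maximal Cohen--Macaulay (Theorem~\ref{counter}). The proof rests on theorems of Ciliberto, Harris and Miranda \cite{CHM} and of Wahl \cite{W97}. The idea that a family of cones can account for all deformations of its members goes back to Mumford \cite{M}. We do not determine the least dimension of a counterexample, which lies between $3$ and $29$.

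\medskip

General references are \cite{BH} for commutative algebra and \cite{SH} for integral closure.

\section{Jacobian determinants and the different}

The goal of this section is Proposition~\ref{determinant}. We start with a standard fact on extending derivations, and include a proof.

\begin{Proposition}\label{log}
Let $V\supset\mathbb Q$ be a discrete valuation ring with uniformizer $\pi$ and quotient field $K$. Let $W$ be its integral closure in a finite extension field $L$, and let $W'$ be the localization of $W$ at a maximal ideal, with uniformizer $\tau$. Let $\theta$ be a derivation of $K$ with $\theta(V)\subset V$ and $\theta(\pi)\in\pi V$, extended to $L$.
\begin{itemize}
\item[(a)] One has $\theta(z)\in zW$ for every $z\in L$.
\item[(b)] If $\theta(V)\subset\pi V$, then $\theta(W')\subset\tau W'$.
\end{itemize}
\end{Proposition}

\begin{proof}
Since $W$ is a finite $V$-module, there is a least $N\ge0$ such that $\vartheta=\tau^N\theta$ maps $W'$ to itself. Write $\pi=u\tau^m$ with $u$ a unit of $W'$. The equation
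\[
\frac{\vartheta(\pi)}{\pi}=\frac{\vartheta(u)}{u}+m\,\frac{\vartheta(\tau)}{\tau}
\]
shows that $\vartheta(\tau)\in\tau W'$. Hence $\vartheta$ induces a derivation of $W'/\tau W'$.

Suppose that $N>0$ or that $\theta(V)\subset\pi V$. Then the induced derivation vanishes on $V/\pi V$. It is therefore zero, the residue extension being algebraic and separable. This means that $\vartheta(W')\subset\tau W'$. The minimality of $N$ now forces $N=0$, and (b) follows as well. Finally, $\theta(z)/z\in W'$ when $z$ is a unit of $W'$ or $z=\tau$, hence for every $z\ne0$. Intersecting over all $W'$ gives (a).
\end{proof}

The next discussion fixes the notation for this section and the following one.

\begin{Discussion}\label{setting}
Let $k$ be a field of characteristic zero. Let $S$ be a two-dimensional normal local domain essentially of finite type over $k$, with residue field $\kappa$. Write $s=\operatorname{trdeg}_k\kappa$, $n=s+2$, and $e=e(S)$. The module $\Omega_{S/k}$ has rank $n$ and is generated by $\edim S+s$ elements.

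The completion $(R,\m)$ of $S$ is a normal domain. Choose $t_1,\dots,t_s\in S$ lifting a transcendence basis of $\kappa$ over $k$, and identify $\kappa$ with the coefficient field of $R$ that contains $k(t_1,\dots,t_s)$. Choose $x,y\in S$ generating a reduction of the maximal ideal, and set
\[
A=\kappa[\![x,y]\!],\qquad \n=(x,y)A .
\]
As $R$ is Cohen--Macaulay, it is a free $A$-module of rank $e$. Let $K\subset L$ be the quotient fields of $A\subset R$.

Consider the derivations $\partial_1=\partial/\partial x$, $\partial_2=\partial/\partial y$, and $\partial_{2+i}=\partial/\partial t_i$ of $A$, where the last $s$ act on coefficients. They extend to $L$. Define
\[
D:R\lto L^n,\qquad D(z)=(\partial_1z,\dots,\partial_nz),
\]
and let $M\subset L^n$ be the $R$-module generated by $D(R)$. It is finite because $R$ is finite over $A$. It contains the standard basis $D(x),D(y),D(t_1),\dots,D(t_s)$. Since $R=S+\m^2$, Nakayama's lemma shows that $D(S)$ already generates $M$. Comparing ranks, we see that $M$ is $\Omega_{S/k}\otimes_SR$ modulo torsion.

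Let $E=M^{**}\subset L^n$. This module has depth two, so it is free over $A$. It agrees with $M$ at all primes of height one. Since completion is flat, we have
\begin{equation}\label{cot}
\lambda(\cot\Omega_{S/k})=\lambda(E/M)<\infty,\qquad \lambda(M/\m M)\le\edim S+s .
\end{equation}

Let $V$ be a discrete valuation ring of $K$. For $V$-lattices $P,P'$ in the same finite-dimensional $K$-vector space, set
\[
[P:P']=\lambda_V(P/P\cap P')-\lambda_V(P'/P\cap P').
\]
This index is additive. It equals the value of the determinant of any $K$-linear map that carries $P$ onto $P'$. For a lattice $P\subset L$ we write $P^{\#}=\{z\in L\mid \operatorname{Tr}_{L/K}(zP)\subset V\}$, and we have $[P^\#:P'^\#]=-[P:P']$. Finally, let
\[
\omega=\{z\in L\mid\operatorname{Tr}_{L/K}(zR)\subset A\}.
\]
This is the free $A$-module on the basis dual to an $A$-basis of $R$. Hence $V\omega=(VR)^\#$ whenever $V\supset A$.
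\end{Discussion}

The first half of the next proof is the classical equality of the K\"ahler and Dedekind differents in codimension one.

\begin{Proposition}\label{determinant}
In the setting of Discussion~\ref{setting}, let $V$ be any discrete valuation ring of $K$ containing $A$, and let $W$ be its integral closure in $L$. Then
\[
[W^n:VE]=(n-1)\,[W:VR]+[W:V\omega].
\]
\end{Proposition}

\begin{proof}
We first treat the case $V=A_\q$, where $\q=\pi A$ is a prime of height one. Then $W=R_\q$ is a semilocal principal ideal domain. Let $\tau\in R$ generate its Jacobson radical $\r$. The extension is tamely ramified, so $V\omega=W^\#=\pi^{-1}\r$ by \cite[III, \S6]{Se}.

Let $J$ be the fractional ideal of $W$ generated by the Jacobian determinants $\det(\partial_iz_j)$ with $z_1,\dots,z_n\in R$. We claim that $J=\pi^{-1}\r$. One of $\partial_1\pi,\partial_2\pi$ has smaller order than $\pi$, and so is a unit of $V$. We may assume that this holds for $\partial_1\pi$. The derivations
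\[
\theta_1=\pi\partial_1,\qquad \theta_i=\partial_i-\frac{\partial_i\pi}{\partial_1\pi}\,\partial_1\quad(2\le i\le n)
\]
satisfy the hypotheses of Proposition~\ref{log}. They preserve $W$ by part (a), and $\theta_1(W)\subset\r$ by part (b). Thus
\[
\pi\det(\partial_iz_j)=\det(\theta_iz_j)\in\r ,
\]
which gives $J\subset\pi^{-1}\r$.

For the other inclusion, take $(z_1,\dots,z_n)=(\tau,y,t_1,\dots,t_s)$ to see that $\partial_1\tau\in J$. At a maximal ideal of $W$ write $\pi=u\tau^m$ with $u$ a unit. In the equation
\[
\partial_1\pi=\frac{\theta_1(u)}{u}+m\,\frac{\theta_1(\tau)}{\tau},
\]
the left side is a unit and the first summand on the right is not. Hence $\pi\,\partial_1\tau=\theta_1(\tau)$ generates $\r$, and the claim follows.

Now write $VE=VM=\gamma W^n$ with $\gamma\in{\rm GL}_n(L)$, so that $J=(\det\gamma)W$. The determinant of $\gamma$ as a $K$-linear map is the norm of $\det\gamma$. Therefore $[W^n:VE]=[W:J]=[W:V\omega]$. As $VR=W$, this is the assertion for $V=A_\q$.

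For the general case, consider the free $A$-submodules $E$ and $F=R^{n-1}\oplus\omega$ of $L^n$. The assertion says that $[VE:VF]=0$. Let $\Delta\in K$ be the determinant of a $K$-linear map carrying $E$ onto $F$. We have shown that $\Delta$ is a unit at every prime of $A$ of height one. So $\Delta$ is a unit of $A$, and hence of every $V\supset A$.
\end{proof}

\section{A bound for the cotorsion}

We now apply Proposition~\ref{determinant} to one particular valuation. Throughout this section, $V$ is the valuation ring of the $\n$-adic order on $A$, and $W$ is its integral closure in $L$. Both $x$ and $y$ are uniformizers of $V$.

Recall that the normal Hilbert coefficients of $S$, or equivalently of $R$, are defined by
\[
\lambda(R/\overline{\m^j})=e\binom{j+1}{2}-\bar e_1\,j+\bar e_2\qquad\text{for } j\gg0 .
\]
We write $\bar g(S)=\bar e_1-e+1$.

\begin{Proposition}\label{order}
In the setting of Discussion~\ref{setting} one has
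\begin{itemize}
\item[(a)] $[W:VR]=\bar e_1$;
\item[(b)] $[W^n:VE]\le s\,\bar e_1$;
\item[(c)] $\m M\subset xW^n$.
\end{itemize}
\end{Proposition}

\begin{proof}
For (a), notice that $\overline{\m^j}=\overline{\n^jR}$ and $\lambda(R/\n^jR)=e\binom{j+1}{2}$. Thus the graded module $N=\bigoplus_j\overline{\n^jR}/\n^jR$ satisfies $\lambda(N_j)=\bar e_1j+O(1)$. Since $R$ is a complete domain, $N$ is finite over the Rees algebra $\mathcal A$ of $\n$. It is annihilated by a power of $\n$, and $\mathcal A/\n\mathcal A$ is a polynomial ring in two variables. By the associativity formula, $\bar e_1$ is the length of $N$ at the prime $\n\mathcal A$.

Localize homogeneously at this prime and take the part of degree zero. This turns $\mathcal A$ into $V$, the Rees algebra of $\n R$ into $VR$, and the normalization of the latter into $W$. So the length in question is $\lambda_V(W/VR)$.

To prove (b), we use $W\subset W^\#$ to obtain
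\[
[W:V\omega]=[W:W^\#]+[W^\#:(VR)^\#]\le-[W:VR].
\]
Proposition~\ref{determinant} and part (a) then give $[W^n:VE]\le(n-2)\,\bar e_1$.

As for (c), the ideal $\m$ is integral over $\n R\subset xW$, and $xW$ is integrally closed. Hence $\m\subset xW$, and it remains to show that $\partial_i(R)\subset W$ for all $i$. If $i\ge3$, then $\partial_i$ does not lower the order of a power series. Proposition~\ref{log}(a) applies to it and gives $\partial_i(W)\subset W$. If $i\le2$, the same is true of $x\partial_i$, so for $z\in\m$ we get
\[
x\,\partial_iz\in zW\subset xW .
\]
Since $R=\kappa+\m$ and $\partial_1,\partial_2$ vanish on $\kappa$, the proof is complete.
\end{proof}

Parts (b) and (c) pull in opposite directions. The first says that $E$ is large at $V$, and the second that $\m M$ is small there. The gap between them has to be filled by cotorsion.

\begin{Theorem}\label{bound}
Let $S$ be a two-dimensional normal local domain essentially of finite type over a field $k$ of characteristic zero. Let $s$ be the transcendence degree of its residue field over $k$. Then
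\[
\lambda(\cot\Omega_{S/k})\ \ge\ 2e(S)-\edim S-s\,\bar g(S).
\]
\end{Theorem}

\begin{proof}
The module $W$ is free of rank $e$ over $V$, so $[W^n:xW^n]=ne$. Parts (b) and (c) of Proposition~\ref{order} yield
\[
[VE:V\m M]=[W^n:V\m M]-[W^n:VE]\ \ge\ ne-s\,\bar e_1 .
\]
As $E$ is free over $A$, we have $VE/V\m M\cong(E/\m M)\otimes_AV$. The $A$-module $E/\m M$ has a composition series with factors $\kappa$, and $\kappa\otimes_AV=V/xV$ has length one. By right exactness of the tensor product,
\[
\lambda(E/\m M)\ \ge\ [VE:V\m M].
\]
Combining these inequalities with (\ref{cot}), we obtain
\[
\lambda(\cot\Omega_{S/k})\ \ge\ (s+2)e-s\,\bar e_1-\edim S-s=2e-\edim S-s(\bar e_1-e+1).\qedhere
\]
\end{proof}

\begin{Corollary}\label{positive}
Let $X$ be a normal variety over a field $k$ of characteristic zero. Assume that $X$ is a surface, or that its local rings of dimension two are rational singularities. Then every two-dimensional local ring $S$ of $X$ satisfies
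\[
\lambda(\cot\Omega_{S/k})\ \ge\ 2e(S)-\edim S\ \ge\ e(S)-1 .
\]
In particular, if $\Omega_X\to\Omega_X^{**}$ is surjective, then $X$ is regular in codimension two.
\end{Corollary}

\begin{proof}
If $X$ is a surface, then $s=0$. If $S$ is a rational singularity, a theorem of Lipman and Teissier \cite[\S5]{LT} gives $\overline{\m^{j+1}}=\n\,\overline{\m^j}$ for all $j\ge1$. Hence $\overline{\m^j}=\n^{j-1}\m$. The module $\n^{j-1}R/\n^jR$ is free of rank $j$ over $R/\n R$, so
\[
\lambda(\overline{\m^j}/\n^jR)=j\,\lambda(\m/\n R)=j(e-1).
\]
Thus $\bar g(S)=0$. In both cases the first inequality follows from Theorem~\ref{bound}.

The second inequality holds because $\edim S\le2+\lambda(\m/\n R)=e+1$. Finally, $e=1$ means that $\m=\n R$, so that $S$ is regular.
\end{proof}

Quotients of smooth varieties by reductive groups have rational singularities \cite{Bo}. So the corollary includes the case of $1$-forms in Jamet's theorem \cite{J}.

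\begin{Remark}
The bound is attained in every multiplicity. Let $S$ be the local ring at the vertex of the $r$-th Veronese subring of $k[u,v]$, so that $e(S)=r$. The reflexive differentials are the forms $f\,du+g\,dv$ whose degree is divisible by $r$. In degree $r$ they span a space of dimension $2r$, and the K\"ahler forms span a subspace of dimension $r+1$.

In higher degrees there is no cotorsion. Indeed, let $a+b\ge2r$ be a multiple of $r$. The form $u^av^b(\alpha\,du/u+\beta\,dv/v)$ is K\"ahler whenever $0\le\alpha\le a$, $0\le\beta\le b$, and $\alpha+\beta=r$. There are at least two such pairs $(\alpha,\beta)$ if $ab>0$, and there is one if $ab=0$. So these forms span all forms of bidegree $(a,b)$. Therefore $\lambda(\cot\Omega_{S/k})=r-1$.
\end{Remark}

\section{Forms of top degree}

In top degree, cotorsion detects singularities of every codimension. The main point is to show that a variety without such cotorsion is Cohen--Macaulay. For this we use the Koszul complex on a resolution, as in Lipman's proof of the Brian\c con--Skoda theorem for adjoints \cite{L94}.

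\begin{Theorem}\label{top}
Let $(S,\m)$ be the local ring at a closed point of a normal complex variety of dimension $d\ge1$. If the natural map $\Omega^d_{S/\C}\to\omega_S=(\Omega^d_{S/\C})^{**}$ is surjective, then $S$ is regular.
\end{Theorem}

\begin{proof}
Choose a projective resolution $Y\to\operatorname{Spec}S$ on which $\m\O_Y=\O_Y(-Z)$ is invertible. For $j\ge0$ set $\omega_j=H^0(Y,\omega_Y(-jZ))\subset\omega_S$. The divisor $-Z$ is relatively nef, so the relative Kawamata--Viehweg theorem \cite[9.1.22]{La} gives
\[
H^i(Y,\omega_Y(-jZ))=0\qquad\text{for } i>0 \text{ and } j\ge0 .
\]

Let $z_1,\dots,z_d\in\m$. If $w$ is a local equation of $Z$, we can write $z_i=wz_i'$ with $z_i'$ regular. Then $dz_1\wedge\dots\wedge dz_d$ is divisible by $w^{d-1}$. Hence the image of $\Omega^d_{S/\C}$ lies in $\omega_{d-1}$, and the hypothesis implies
\[
\omega_S=\omega_0=\dots=\omega_{d-1}.
\]

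Let $\underline x=x_1,\dots,x_d$ generate a reduction of $\m$. These elements generate $\O_Y(-Z)$. Their Koszul complex gives an exact sequence of sheaves with terms $\bigwedge^iS^d\otimes\omega_Y(-(d-i)Z)$ for $0\le i\le d$. None of the terms has higher cohomology, so the sequence of global sections
\[
0\lto\textstyle\bigwedge^dS^d\otimes\omega_0\lto\cdots\lto S^d\otimes\omega_{d-1}\lto\omega_d\lto0
\]
is exact. Except for its last term, this is the Koszul complex of $\underline x$ on $\omega_S$. We conclude that $\omega_S$ is maximal Cohen--Macaulay and that $\omega_d=(\underline x)\omega_S$.

It follows that the dual $\operatorname{Hom}_S(\omega_S,\omega_S)=S$ is Cohen--Macaulay. Thus $\omega_S/(\underline x)\omega_S$ is the canonical module of $S/(\underline x)$, and in particular it is faithful over that ring. But $\m\,\omega_S=\m\,\omega_{d-1}\subset\omega_d=(\underline x)\omega_S$. Therefore $\m=(\underline x)$.
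\end{proof}

\section{A counterexample from curves of genus ten}

In this section we show that the question of the introduction has a negative answer in general. We need a surface singularity whose module of differentials is torsion-free, and whose cotorsion is entirely detected by its variation in a family. We first collect the results that provide one.

\begin{Discussion}\label{curve}
Let $C$ be a general complex curve of genus $10$, with canonical bundle $K_C$. Let $R=\bigoplus_{j\ge0}H^0(C,K_C^{j})$, with homogeneous maximal ideal $\m$. We use the following theorems.
\begin{itemize}
\item[(i)] (Max Noether) The ring $R$ is generated in degree one. It is a two-dimensional normal Gorenstein domain of embedding dimension $10$.
\item[(ii)] (Ciliberto, Harris and Miranda \cite{CHM}) The Wahl map
\[
\textstyle\bigwedge^2H^0(C,K_C)\lto H^0(C,K_C^3),\qquad f\wedge g\mapsto f\,dg-g\,df,
\]
is surjective for a general curve of genus $10$.
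\item[(iii)] (Wahl \cite{W97}) The ideal sheaf $\mathcal I$ of a general canonical curve $C\subset\mathbb P^{g-1}$ of genus $g\ge3$ satisfies $H^1(\mathbb P^{g-1},\mathcal I^2(j))=0$ for all $j\ge3$.
\end{itemize}
The reason for choosing genus $10$ is that both spaces in (ii) have dimension $45$.

We grade $\Omega_R=\Omega_{R/\C}$ so that $d$ preserves degrees. Let $U=\operatorname{Spec}R\setminus\{\m\}$, which is a $\C^*$-bundle over $C$, and set $E=H^0(U,\Omega_U)$. The kernel and cokernel of $\Omega_R\to E$ are $H^0_\m(\Omega_R)$ and $H^1_\m(\Omega_R)$.

Contraction with the Euler vector field is a homogeneous map $\iota:E\to R$, and $\iota(df)=jf$ for $f\in R_j$. The kernel of $\iota$ in degree $j$ is the space $H^0(C,K_C\otimes K_C^j)$ of horizontal forms. Hence
\begin{equation}\label{split}
E_j=dR_j\oplus H^0(C,K_C^{j+1})\qquad\text{for } j\ge1 .
\end{equation}
\end{Discussion}

\begin{Proposition}\label{cone}
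In the setting of Discussion~\ref{curve},
\begin{itemize}
\item[(a)] $H^0_\m(\Omega_R)=0$;
\item[(b)] the socle of $H^1_\m(\Omega_R)$ is its component of degree one, $E_1/dR_1\cong H^0(C,K_C^2)$.
\end{itemize}
\end{Proposition}

\begin{proof}
By (ii), the image of $\Omega_R$ in $E$ contains the horizontal forms $H^0(C,K_C^3)$ of degree two. By (i), their multiples fill up $H^0(C,K_C^{j+1})$ for every $j\ge2$. So (\ref{split}) shows that $(\Omega_R)_j\to E_j$ is surjective for $j\ge2$.

We prove (a). There is no torsion in degrees at most one, since $\Omega_R$ is generated by $(\Omega_R)_1=dR_1$ and $\iota d$ is the identity on $R_1$. The space $(\Omega_R)_2$ is spanned by $dR_2$ and the forms $f\,dg-g\,df$ with $f,g\in R_1$. Its dimension is therefore at most $\dim R_2+45=\dim E_2$. Hence the surjection $(\Omega_R)_2\to E_2$ is bijective.

For the remaining degrees, write $R=P/I$ with $P$ a polynomial ring in ten variables. The first map in the conormal sequence $I/I^2\to R(-1)^{10}\to\Omega_R\to0$ is injective on $U$, and $R$ has depth two. This gives homogeneous isomorphisms
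\[
H^0_\m(\Omega_R)\cong H^1_\m(I/I^2)\cong H^1_\m(P/I^2)\cong\bigoplus_jH^1(\mathbb P^9,\mathcal I^2(j)).
\]
By (iii), this module vanishes in degrees $j\ge3$.

We now prove (b). The module $H^1_\m(\Omega_R)=E/\Omega_R$ vanishes in degrees $j\ge2$, so its component of degree one lies in the socle. In degrees $j\le0$ it agrees with the torsion-free module $E$. Thus it has no socle in negative degrees.

It remains to consider $\eta\in E_0$ with $R_1\eta\subset dR_1$. Put $c=\iota(\eta)\in\C$. Applying $\iota$ shows that $f\eta=c\,df$ for all $f\in R_1$. If $c\ne0$, then $df/f$ would be independent of $f\ne0$, so any two elements of $R_1$ would be proportional. Hence $c=0$, and then $\eta=0$.
\end{proof}

\begin{Theorem}\label{counter}
There is a normal Gorenstein local domain $S$ of dimension $29$, essentially of finite type over $\C$, whose singular locus has codimension two and for which $\Omega_{S/\C}$ is maximal Cohen--Macaulay. In particular, $\Omega_{S/\C}$ is reflexive.
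\end{Theorem}

\begin{proof}
The general curve $C$ has no automorphisms. So the moduli space of curves of genus $10$ is smooth of dimension $27$ at $[C]$, and it carries a universal curve near this point. Let $B$ be its local ring at $[C]$, with regular parameters $\underline t=t_1,\dots,t_{27}$ and tangent space $\Theta$. Let $\mathcal C\to\operatorname{Spec}B$ be the universal curve. The Kodaira--Spencer map $\Theta\to H^1(C,K_C^{-1})$ is bijective.

Set $\mathcal R=\bigoplus_{j\ge0}H^0(\mathcal C,\omega_{\mathcal C/B}^{\,j})$. By cohomology and base change, $\mathcal R$ is free over $B$ and $\mathcal R/(\underline t)=R$. In particular, $\mathcal R$ is generated in degree one. Let $S$ be its localization at the homogeneous maximal ideal. This is a domain of dimension $29$. It is Gorenstein, being flat over $B$ with Gorenstein closed fiber.

Away from the prime $\mathcal R_+$, which has height two, $\operatorname{Spec}\mathcal R$ is a $\C^*$-bundle over $\mathcal C$ and hence regular. At $\mathcal R_+$ its embedding dimension is $10$. Thus $S$ is normal by Serre's criterion, and its singular locus has codimension two.

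We claim that $N=\Omega_{\mathcal R/\C}\otimes_{\mathcal R}R$ is a maximal Cohen--Macaulay $R$-module. Consider the conormal sequence
\[
0\lto R\otimes_\C\Theta^*\lto N\lto\Omega_R\lto0 .
\]
It is exact on the left because it is so on $U$ and $R$ is a domain. In particular, $N$ has rank $29$. Proposition~\ref{cone}(a) gives $H^0_\m(N)=0$. Moreover, $H^1_\m(N)$ is the kernel of the connecting map
\[
\rho:H^1_\m(\Omega_R)\lto H^2_\m(R)\otimes_\C\Theta^* .
\]
To show that $\rho$ is injective, it suffices to check this on the socle. By Proposition~\ref{cone}(b), the socle is represented by the horizontal forms of degree one.

The pullback to $U$ of the sequence
\[
0\lto\O_C\otimes_\C\Theta^*\lto\Omega_{\mathcal C/\C}|_C\lto K_C\lto0
\]
maps to the conormal sequence above, by the identity on the left and by the inclusion of the horizontal forms on the right. Therefore the restriction of $\rho$ to the socle is the connecting map of this sequence twisted by $K_C$, namely
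\[
H^0(C,K_C^2)\lto H^1(C,K_C)\otimes_\C\Theta^*\cong\Theta^* .
\]
By Serre duality this is the transpose of the Kodaira--Spencer map, so it is bijective. This proves the claim.

To finish, we use the length criterion of \cite{H}, see also \cite[Section 4.7]{BH}. It says that a finite module $G$ of positive rank over a Cohen--Macaulay local ring $T$ is maximal Cohen--Macaulay if and only if $\lambda(G/\mathfrak aG)=\operatorname{rank}G\cdot\lambda(T/\mathfrak a)$ for one, equivalently every, parameter ideal $\mathfrak a$. Choose $x,y\in S$ lifting a system of parameters of $R_\m$, and put $\mathfrak a=(\underline t,x,y)S$. The claim yields
\[
\lambda(\Omega_{S/\C}/\mathfrak a\,\Omega_{S/\C})=\lambda(N_\m/(x,y)N_\m)=29\,\lambda(R_\m/(x,y))=29\,\lambda(S/\mathfrak a).
\]
Since $\Omega_{S/\C}$ has rank $29$, it is maximal Cohen--Macaulay. Over a Gorenstein ring such a module is reflexive.
\end{proof}

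\begin{thebibliography}{CHM}

\bibitem[Be]{Be} R. Berger, {\it Differentialmoduln eindimensionaler lokaler Ringe}, Math. Z. {\bf 81} (1963), 326--354.

\bibitem[Bo]{Bo} J.-F. Boutot, {\it Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. {\bf 88} (1987), 65--68.

\bibitem[BH]{BH} W. Bruns and J. Herzog, {\it Cohen--Macaulay Rings}, revised edition, Cambridge University Press, 1998.

\bibitem[CHM]{CHM} C. Ciliberto, J. Harris and R. Miranda, {\it On the surjectivity of the Wahl map}, Duke Math. J. {\bf 57} (1988), 829--858.

\bibitem[F]{F} J. Fogarty, {\it Invariant differentials}, in: Algebraic Geometry and Commutative Algebra, Vol. I, Kinokuniya, Tokyo, 1988.

\bibitem[G]{G} P. Graf, {\it The generalized Lipman--Zariski problem}, Math. Ann. {\bf 362} (2015), 241--264.

\bibitem[GR]{GR} D. Greb and S. Rollenske, {\it Torsion and cotorsion in the sheaf of K\"ahler differentials on some mild singularities}, Math. Res. Lett. {\bf 18} (2011), 1259--1269.

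\bibitem[H]{H} J. Herzog, {\it Ein Cohen--Macaulay-Kriterium mit Anwendungen auf den Konormalenmodul und den Differentialmodul}, Math. Z. {\bf 163} (1978), 149--162.

\bibitem[J]{J} G. Jamet, {\it Differential forms and smoothness of quotients by reductive groups}, Compositio Math. {\bf 133} (2002), 151--171.

\bibitem[KW]{KW} E. Kunz and R. Waldi, {\it Regular Differential Forms}, Contemp. Math. {\bf 79}, Amer. Math. Soc., 1988.

\bibitem[La]{La} R. Lazarsfeld, {\it Positivity in Algebraic Geometry II}, Springer, 2004.

\bibitem[L65]{L65} J. Lipman, {\it Free derivation modules on algebraic varieties}, Amer. J. Math. {\bf 87} (1965), 874--898.

\bibitem[L94]{L94} J. Lipman, {\it Adjoints of ideals in regular local rings}, Math. Res. Lett. {\bf 1} (1994), 739--755.

\bibitem[LS]{LS} J. Lipman and A. Sathaye, {\it Jacobian ideals and a theorem of Brian\c con--Skoda}, Michigan Math. J. {\bf 28} (1981), 199--222.

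\bibitem[LT]{LT} J. Lipman and B. Teissier, {\it Pseudo-rational local rings and a theorem of Brian\c con--Skoda about integral closures of ideals}, Michigan Math. J. {\bf 28} (1981), 97--116.

\bibitem[M]{M} D. Mumford, {\it Pathologies IV}, Amer. J. Math. {\bf 97} (1975), 847--849.

\bibitem[Se]{Se} J.-P. Serre, {\it Local Fields}, Springer, 1979.

\bibitem[SH]{SH} I. Swanson and C. Huneke, {\it Integral Closure of Ideals, Rings, and Modules}, Cambridge University Press, 2006.

\bibitem[W87]{W87} J. Wahl, {\it The Jacobian algebra of a graded Gorenstein singularity}, Duke Math. J. {\bf 55} (1987), 843--871.

\bibitem[W97]{W97} J. Wahl, {\it On cohomology of the square of an ideal sheaf}, J. Algebraic Geom. {\bf 6} (1997), 481--511.

\end{thebibliography}

\end{document}
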